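\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gaps in length spectra and algebraic points]
{Gaps in the length spectra of typical hyperbolic surfaces and approximation by algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The length spectrum of a compact hyperbolic surface $X$ is the set of lengths of its closed
geodesics. It is read off from the holonomy $\rho:\pi_1(X)\to SL_2(\R)$ by
\begin{equation}\label{trace}
|\mathrm{tr}\,\rho(\gamma)|=2\cosh\frac{\ell_X(\gamma)}2 .
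\end{equation}
Arbitrarily many geodesics can have the same length \cite{Hor,Ran}, so the quantity of interest is
the smallest gap between \emph{distinct} lengths,
\begin{equation}\label{gap}
\mathrm{gap}_X(L):=\inf\bigl\{\,|\ell_X(\gamma)-\ell_X(\gamma')|\ :\
\ell_X(\gamma)\ne\ell_X(\gamma'),\ \ \ell_X(\gamma),\ell_X(\gamma')\le L\,\bigr\}.
\end{equation}
It is the resolution that a test function needs in order to isolate each length up to $L$ in the
trace formula.

Dolgopyat and Jakobson \cite{DJ} found that the behaviour of \eqref{gap} depends on the arithmetic
nature of $X$. When the holonomy has algebraic entries, the spectrum is \emph{exponentially
separated}:
\begin{equation}\label{expsep}
\mathrm{gap}_X(L)\ge e^{-CL}.
\end{equation}
On a residual subset of Teichm\"uller space, by contrast, the gaps fall below any prescribed
function of $L$. For Lebesgue almost every closed surface they obtained
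\begin{equation}\label{quad}
\mathrm{gap}_X(L)\ge e^{-CL^2},
\end{equation}
which leaves open what the typical behaviour is between \eqref{expsep} and \eqref{quad}. In variable
curvature, where each geodesic can be perturbed separately, Schenck \cite{Sch} constructed a dense
set of metrics with exponential gaps. To our knowledge the exponent $2$ in \eqref{quad} has not been
lowered for hyperbolic metrics.

The proof of \eqref{quad} follows the work of Kaloshin and Rodnianski \cite{KR} on a question of
Gamburd, Jakobson and Sarnak \cite{GJS} about pairs of rotations; see also \cite{ABRS}. A difference
of two traces is essentially an integer polynomial of degree $O(L)$, and such a polynomial can be
smaller than $\eps$ on a set of measure $\eps^{c/L}$. There are $e^{O(L)}$ differences, so the union
bound forces $\eps=e^{-CL^2}$. Neither estimate can be improved on its own.

Here we show that the exponent $2$ is not the true one. For almost every closed hyperbolic surface
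of genus $g$,
\begin{equation}\label{new}
\mathrm{gap}_X(L)\ge\exp\Bigl(-C\,L^{2-\frac1{6g-5}}(\log L)^{\frac1{6g-5}}\Bigr).
\end{equation}
Analogous bounds hold for surfaces with boundary, for Hitchin components, and for every algebraic
family of linear representations of a finitely generated group. We also show that, up to the
logarithm, \eqref{new} is the limit of any argument that uses only the number, the degrees and the
heights of the polynomials. We do \emph{not} prove \eqref{expsep} for almost every surface. That
question remains open.

The idea is to remove one small set that does not depend on the polynomial. Outside it, algebraic
points of small degree and height are so dense that no integer polynomial can imitate a zero of high
order. Using algebraic approximations together with Liouville's inequality is a known strategy in
transcendence theory \cite{RW,Phi}, and the related problem of the transcendence type of almost
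every point was solved by Amoroso \cite{Amo} and Mikhailov \cite{Mik}. We construct our points by
the duality method of Davenport and Schmidt \cite{DS}. The lattice estimate behind it is the
non-divergence argument of Kleinbock and Margulis \cite{KM}. We run that argument on dyadic cubes,
because we need a constant that is linear, rather than exponential, in the rank of the lattice.

Section~\ref{s:main} introduces algebraic coordinates, states the main result
(Theorem~\ref{thm:main}) and reduces it to a statement about polynomials. That statement is proved
in Section~\ref{s:proof}. Section~\ref{s:ex} treats three examples: twist lines, Hitchin components,
and the family of polynomials that shows the exponent to be sharp. Section~\ref{s:conj} returns to
exponential separation.

For a polynomial $P$ we write $\|P\|$ for the sum of the absolute values of its coefficients. The
Lebesgue measure of a set $E$ is $|E|$, and $\Omega:=[-\frac12,\frac12)^d$.

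\section{Length gaps in algebraic families of representations}\label{s:main}

\subsection{Algebraic coordinates on Teichm\"uller space}

Let $\Sigma_{g,b}$ be a compact oriented surface of genus $g$ with $b$ boundary components and
negative Euler characteristic. Let $\mathcal T_{g,b}$ be the Teichm\"uller space of hyperbolic
metrics on it with geodesic boundary of arbitrary positive lengths. It has dimension $6g-6+3b$.
``Almost every'' refers to the smooth measure class.

\begin{definition}
Let $\Gamma$ be a finitely generated group. An \emph{algebraic family of dimension $d\ge1$} is a
family of representations $\rho_x:\Gamma\to GL_k(\R)$, indexed by a connected open set
$U\subset\R^d$, whose matrix entries are real-analytic functions of $x$ and are algebraic over
$\Q(x_1,\dots,x_d)$.
\end{definition}

\begin{definition}
A sequence of sets $\mathcal P_n\subset\Z[x_1,\dots,x_d]\setminus\{0\}$ is \emph{admissible} if for
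some $A$ and all $n$
$$
\#\mathcal P_n\le e^{An},\qquad \deg P\le An,\qquad \|P\|\le e^{An}\qquad(P\in\mathcal P_n).
$$
\end{definition}

\begin{lemma}\label{lem:coord}
Let $\mathcal R$ be an open subset of $\mathrm{Hom}(\Gamma,SL_k(\R))$ that is a real-analytic
submanifold of the space of tuples of matrices. Let $\pi:\mathcal R\to\mathcal T$ be a surjective
submersion onto a manifold of dimension $d$. Then every point of $\mathcal T$ has a neighbourhood
parametrised by a diffeomorphism $x\mapsto\pi(\rho_x)$, where $\rho_x$ is an algebraic family of
dimension $d$.
\end{lemma}

\begin{proof}
Take a point of the given fibre and an affine subspace through it that is complementary to the
tangent space of the fibre. After a small perturbation this subspace is defined over $\Q$, and it
still meets the fibre transversally. Intersect it with $\mathcal R$ and with a small rational box
around the point of intersection. We obtain an analytic manifold of dimension $d$ on which $\pi$ is
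a local diffeomorphism.

This manifold is a semialgebraic set defined over $\Q$, so it lies in a $\Q$-variety of dimension
$d$ \cite[\S2.8]{BCR}. The matrix entries on it therefore have transcendence degree at most $d$ over
$\Q$. Choose $d$ of them as local coordinates. They are algebraically independent, so the others are
algebraic over them.
\end{proof}

The lemma applies to $\mathcal T=\mathcal T_{g,b}$, with $\mathcal R$ the set of lifts to $SL_2(\R)$
of the holonomy representations. For closed surfaces, see \cite{Weil} for openness and \cite{Gold}
for smoothness. For $b>0$ the group is free, and $\mathcal R$ is an open subset of a power of
$SL_2(\R)$.

We shall use the following two known results.

\begin{lemma}[Remez inequality \cite{BG}]\label{lem:remez}
Let $J\subset\R^d$ be a cube and $f\ne0$ a real polynomial of degree at most $k$, where $k\ge1$.
Then for all $\eps>0$
$$
\bigl|\{x\in J:\ |f(x)|\le\eps\sup\nolimits_J|f|\}\bigr|\le 4d\,\eps^{1/k}\,|J| .
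$$
\end{lemma}

\begin{lemma}[Transference \cite{Ban}]\label{lem:transfer}
Suppose that every nonzero vector of a lattice in $\R^N$ has Euclidean length at least $\eta$. Then
every point of $\R^N$ is within distance $N/\eta$ of the dual lattice.
\end{lemma}

For $t\ge2$ put
$$
\varpi_d(t):=t^{2-\frac1{d+1}}(\log t)^{\frac1{d+1}} .
$$
We can now state our main theorem.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[{\bf(a)}] Let $d=6g-6+3b$. For almost every $X\in\mathcal T_{g,b}$ there is $C$ such that
$$
\mathrm{gap}_X(L)\ge e^{-C\varpi_d(L)}\qquad\text{for all }L\ge2 .
$$
\item[{\bf(b)}] Let $\rho_x$, $x\in U$, be an algebraic family of dimension $d$. For almost every
$x\in U$ there is $C$ with the following property. If $\gamma,\gamma'\in\Gamma$ have word length at
most $n$, where $n\ge2$, and $\lambda\ne\lambda'$ are eigenvalues of $\rho_x(\gamma)$ and
$\rho_x(\gamma')$, then $|\lambda-\lambda'|\ge e^{-C\varpi_d(n)}$.
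\item[{\bf(c)}] Let $(\mathcal P_n)$ be admissible. For almost every $x\in\R^d$ there is $C$ such
that $|P(x)|\ge e^{-C\varpi_d(n)}$ for all $n\ge2$ and all $P\in\mathcal P_n$. In this statement the
exponent $2-\frac1{d+1}$ cannot be lowered.
\end{enumerate}
\end{theorem}

The next two subsections derive (b) and (a) from the inequality in (c). That inequality is proved in
Section~\ref{s:proof}, and its sharpness is Lemma~\ref{lem:sharp}.

\subsection{From polynomials to eigenvalues}

Fix a finite symmetric generating set $S\ni1$ of $\Gamma$. Inside the fraction field of the ring of
analytic functions on $U$, the entries of the matrices $\rho(\sigma)$, $\sigma\in S$, generate a
finite extension $\mathbb K$ of $\Q(x)$. Choose a basis $\beta=(\beta_1,\dots,\beta_e)^T$ of
$\mathbb K$ consisting of monomials in these entries, with $\beta_1=1$. For $a\in\mathbb K$ define
the $e\times e$ matrix $m(a)$ over $\Q(x)$ by $m(a)\beta=a\beta$. Applying $m$ entrywise to $\rho$
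gives a representation $\widehat\rho:\Gamma\to GL_{ke}(\Q(x))$.

Choose $q\in\Z[x]\setminus\{0\}$ such that all $q\widehat\rho(\sigma)$, $\sigma\in S$, have entries
in $\Z[x]$. Wherever $q(x)\ne0$ we have
$$
\widehat\rho_x(\gamma)\bigl(v\otimes\beta(x)\bigr)=\bigl(\rho_x(\gamma)v\bigr)\otimes\beta(x),
\qquad \beta(x)\ne0 .
$$
So every eigenvalue of $\rho_x(\gamma)$ is an eigenvalue of $\widehat\rho_x(\gamma)$.

For $\gamma,\gamma'\in S^n$ consider
$$
Y=q^n\bigl(\widehat\rho(\gamma)\otimes1-1\otimes\widehat\rho(\gamma')\bigr).
$$
This matrix has the fixed size $(ke)^2$. Its entries lie in $\Z[x]$ and have degree $O(n)$ and norm
$e^{O(n)}$. Let $P_{\gamma,\gamma'}\in\Z[x]$ be the coefficient of the lowest power of $t$ that
occurs in $\det(t-Y)$. The sets $\mathcal P_n=\{P_{\gamma,\gamma'}:\gamma,\gamma'\in S^n\}$ form an
admissible sequence.

Let $x$ satisfy (c) for this sequence, with $q(x)\ne0$. Then $P_{\gamma,\gamma'}(x)\ne0$, so up to
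sign it is the product of the nonzero eigenvalues of $Y(x)$. All eigenvalues of $Y(x)$ have modulus
at most $e^{O(n)}$, with a constant depending on $x$. Hence each nonzero one has modulus at least
$e^{-O(n)}|P_{\gamma,\gamma'}(x)|$. One of them is $q(x)^n(\lambda-\lambda')$, and (b) follows.

\subsection{From eigenvalues to lengths}\label{ss:lengths}

By Lemma~\ref{lem:coord}, countably many algebraic families of dimension $d$ cover
$\mathcal T_{g,b}$. So almost every $X$ has a holonomy $\rho$ satisfying (b).

By the \v Svarc--Milnor lemma, there is $n=O(L)$ such that every closed geodesic of length
$\ell\le L$ is represented by some $\gamma$ with $\gamma^2\in S^n$. By \eqref{trace}, $e^{\ell}$ is
an eigenvalue of $\rho(\gamma^2)$. For distinct lengths $\ell,\ell'\le L$ we obtain
$$
|\ell-\ell'|\ge e^{-L}\,|e^{\ell}-e^{\ell'}|\ge e^{-L-C\varpi_d(n)},
$$
which proves (a).

\section{Algebraic points and small values of integer polynomials}\label{s:proof}

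In this section the constants implied by $O(\cdot)$ and $\asymp$ depend only on $d$.

\subsection{Non-divergence on dyadic cubes}

Let $G:\R^d\to SL_N(\R)$ be continuous. For a primitive subgroup $\Delta\subset\Z^N$, let
$\psi_\Delta(y)$ be the Euclidean covolume of $G(y)\Delta$ in its span. We put $\psi_0=1$. The next
lemma is a variant of \cite[Theorem~5.2]{KM}, and the use of chains of subgroups comes from there.

\begin{lemma}\label{lem:nondiv}
Let $s\ge1$ and $0<\eps,\theta\le1$. Suppose that, for every primitive $\Delta\ne0$, the function
$\psi_\Delta^2$ is a polynomial of degree at most $2s$ and $\sup_\Omega\psi_\Delta\ge\theta$. Then
there is a set $E\subset\Omega$ with
$$
|E|\le 4d\,2^d\,N\,\eps^{1/s}
$$
such that, for $y\in\Omega\setminus E$, every nonzero vector of $G(y)\Z^N$ has length at least
$\eps\theta$.
\end{lemma}

\begin{proof}
Let $J$ be a half-open dyadic subcube of $\Omega$. Call a nonzero primitive subgroup $\Delta$
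\emph{small on $J$} if $\sup_J\psi_\Delta<\theta$. We attach to each $J$ a chain $\mathcal C(J)$,
totally ordered by inclusion, that is maximal among chains of subgroups small on $J$. By hypothesis
$\mathcal C(\Omega)$ is empty. If $J$ is a child of $J'$, the members of $\mathcal C(J')$ are small
on $J$, and we choose $\mathcal C(J)\supset\mathcal C(J')$. Every chain has at most $N$ members.

Call $\Delta\in\mathcal C(J)\setminus\mathcal C(J')$ \emph{new at $J$}. Such a $\Delta$ is
comparable with every member of $\mathcal C(J')$, so maximality gives
$\sup_{J'}\psi_\Delta\ge\theta$. Lemma~\ref{lem:remez}, applied to $\psi_\Delta^2$ on $J'$, yields
$$
|\{y\in J:\psi_\Delta(y)\le\eps\theta\}|\le4d\,\eps^{1/s}\,2^d|J| .
$$
Let $E$ be the union of these sets over all $J$ and all $\Delta$ new at $J$. If $\nu(J)$ denotes the
number of subgroups new at $J$, then
$$
\sum_J\nu(J)|J|=\int_\Omega\sum_{J\ni y}\nu(J)\,dy\le N .
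$$
This gives the bound on $|E|$.

Let $y\notin E$. Along the cubes shrinking to $y$ the chains stabilise to a chain $\mathcal C$. Its
members satisfy $\eps\theta<\psi_\Delta(y)<\theta\le1$. A nonzero primitive subgroup that is not in
$\mathcal C$, but is comparable with all its members, is not small on any of these cubes. By
continuity it satisfies $\psi_\Delta(y)\ge\theta$.

Now let $0\ne v\in\Z^N$. Let $\Delta_0$ be the largest member of $\mathcal C\cup\{0\}$ that does not
contain $v$, and let $\Delta_1$ be the primitive hull of $\Delta_0+\Z v$. Every larger member of
$\mathcal C$ contains $\Delta_1$, so $\Delta_1$ is comparable with all of $\mathcal C$. Therefore
$$
\eps\theta\le\psi_{\Delta_1}(y)\le\psi_{\Delta_0}(y)\,\|G(y)v\|_2\le\|G(y)v\|_2 .\qedhere
$$
\end{proof}

\subsection{Density of polynomial values}

For an integer $s\ge2$ put
$$
N=\binom{s+d}{d},\qquad \theta=5^{-ds},\qquad \eps=\bigl(4d\,2^dNs^2\bigr)^{-s}.
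$$
Let $K$ be the least power of $4$ with $K\ge N/(\eps\theta)$, and let $\delta_s=K^{-N}$. Then
\begin{equation}\label{param}
K\ge6sN,\qquad K\ge e^s,\qquad N\ge\frac{s^d}{d!},\qquad
\log\frac1{\delta_s}\asymp s^{d+1}\log s .
\end{equation}

\begin{lemma}\label{lem:dense}
There is a set $E_s\subset\Omega$ with $|E_s|\le s^{-2}$ and the following property. For every
$y\in\Omega\setminus E_s$ and every $t\in\R$ there is $R\in\Z[z_1,\dots,z_d]$ of degree at most $s$
such that
$$
|R(y)-t|\le K^{2-N},
$$
and all coefficients of $R$ other than the constant term have absolute value at most $K^2$.
\end{lemma}

\begin{proof}
Index the coordinates of $\R^N$ by the multi-indices $I$ with $|I|\le s$. Define
$G(y)\in SL_N(\R)$ by
$$
(G(y)p)_0=K^{1-N}p_0,\qquad (G(y)p)_I=K\,(p_I-y^Ip_0)\quad(I\ne0).
$$
Only one column depends on $y$. So all minors of $G(y)$ have degree at most $s$, and each
$\psi_\Delta^2$ has degree at most $2s$.

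We check that $\sup_\Omega\psi_\Delta\ge\theta$. For $\Delta=\Z^N$ we have $\psi_\Delta=1$. Let
$\Delta$ have rank $j$ with $0<j<N$ and integer Pl\"ucker coordinates $w_T$. For a set $T$ of $j$
nonzero multi-indices, the corresponding Pl\"ucker coordinate of $G(y)\Delta$ is $K^jf_T(y)$, where
$$
f_T(y)=w_T+\sum_{I\in T}\pm\,w_{(T\setminus\{I\})\cup\{0\}}\;y^I .
$$
Since $j<N$, every Pl\"ucker coordinate of $\Delta$ occurs, up to sign, as a coefficient of some
$f_T$. So some $f_T$ is a nonzero integer polynomial. By Cauchy's inequality its supremum on the
complex unit polydisc is at least $1$. The unit disc lies in the Bernstein ellipse of
$[-\frac12,\frac12]$ with parameter $2+\sqrt5<5$. Bernstein's growth inequality in each variable
therefore gives $\sup_\Omega|f_T|\ge5^{-ds}$, as required.

Lemma~\ref{lem:nondiv} now provides $E_s$, with $|E_s|\le s^{-2}$ by the choice of $\eps$. The
lattice dual to $G(y)\Z^N$ consists of the vectors
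$$
\bigl(K^{N-1}R(y),\ (r_I/K)_{I\ne0}\bigr),\qquad R=\sum_{|I|\le s}r_Iz^I\in\Z[z].
$$
For $y\notin E_s$, Lemma~\ref{lem:transfer} gives such a vector within distance
$N/(\eps\theta)\le K$ of $(K^{N-1}t,0,\dots,0)$.
\end{proof}

\subsection{Construction of algebraic points}

\begin{theorem}\label{thm:points}
Let $c=5\cdot2^d\,d!$. For every $y\in\Omega\setminus E_s$ there is $\alpha(y)\in\R^d$ with
$\|\alpha(y)-y\|_\infty\le\delta_s$ and the following property. For every $n\ge1$ and every
$P\in\Z[x_1,\dots,x_d]$ with $\deg P\le n$ and $\|P\|\le e^n$,
$$
\text{either}\quad P(\alpha(y))=0\quad\text{or}\quad|P(\alpha(y))|\ge\delta_s^{\,cn/s}.
$$
\end{theorem}

\begin{proof}
For $i=1,\dots,d$, let $R_i$ be the polynomial given by Lemma~\ref{lem:dense} for
$t=y_i^{2s}+K^3y_i$. We shall solve the system
\begin{equation}\label{system}
z_i^{2s}+K^3z_i=R_i(z),\qquad i=1,\dots,d .
\end{equation}
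Its solutions are the fixed points of the map $\Phi$ with $\Phi_i(z)=K^{-3}(R_i(z)-z_i^{2s})$. On
$[-1,1]^d$, the Lipschitz constant of $\Phi$ in the supremum norm is at most
$K^{-3}(sNK^2+2s)\le\frac12$. Moreover
$$
\|\Phi(y)-y\|_\infty\le K^{-N-1}\le\delta_s/2 .
$$
So $\Phi$ contracts the closed ball of radius $\delta_s$ about $y$ into itself. Let
$\alpha=\alpha(y)$ be its fixed point there.

The system \eqref{system} expresses each $z_i^{2s}$ as an integer polynomial of total degree at most
$s$. Hence the ring $\Z[\alpha_1,\dots,\alpha_d]$ is spanned over $\Z$ by the $(2s)^d$ monomials
whose exponents are all less than $2s$. So the $\alpha_i$ are algebraic integers, and
$[\Q(\alpha):\Q]\le(2s)^d$.

Next we bound the conjugates of $\alpha$. We have $|R_i(y)|\le\frac12K^3+2$, and the nonconstant
coefficients of $R_i$ have absolute values summing to at most $(N-1)K^2$. Thus
$$
\|R_i\|\le\tfrac12K^3+2+2(N-1)K^2\le K^3,\qquad \|R_i-K^3z_i\|\le K^4 .
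$$
If $z\in\mathbb C^d$ solves \eqref{system} and $\mu=\|z\|_\infty\ge1$, then $\mu^{2s}\le K^4\mu^s$.
Every conjugate of $\alpha$ solves \eqref{system}, so it has norm at most $K^{4/s}$.

It follows that every conjugate of the algebraic integer $P(\alpha)$ has modulus at most
$e^nK^{4n/s}\le K^{5n/s}$. If $P(\alpha)\ne0$, its norm is a nonzero rational integer. By
\eqref{param},
$$
|P(\alpha)|\ge K^{-5n(2s)^d/s}\ge K^{-cNn/s}=\delta_s^{\,cn/s}.\qedhere
$$
\end{proof}

\begin{remark}
The exponent here is $cn/s$, while the degree of $P$ may be $n$. At scale $\delta_s$, the polynomial
$P$ therefore behaves as if its degree were $O(n/s)$. The next subsection makes this precise.
\end{remark}

\subsection{Sublevel sets}

Fix $\kappa=\kappa(d)\ge8$ with $3d\,e^{-\kappa}<1/(2^{d+3}d)$. Given $n\ge2$, let $s=s(n)$ be the
least integer $s\ge2$ for which
$$
r:=\delta_s^{1/2}\le e^{-\kappa n},
$$
and put $u=\lceil2cn/s\rceil$. By \eqref{param},
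\begin{equation}\label{scales}
\log\frac1r\asymp n,\qquad s\asymp\Bigl(\frac n{\log n}\Bigr)^{\frac1{d+1}},\qquad
r^{4u}\ge e^{-O(\varpi_d(n))}.
\end{equation}

The number $1/r=K^{N/2}$ is an integer, so $\Omega$ splits into cubes of side $r$. Call such a cube
$J$ \emph{good} if $|J\cap E_s|\le\frac12|J|$. Let $B_s$ be the union of the other cubes. It depends
only on $s$, and $|B_s|\le2s^{-2}$.

\begin{lemma}\label{lem:sublevel}
Let $0\ne P\in\Z[x_1,\dots,x_d]$ with $\deg P\le n$ and $\|P\|\le e^n$. Then
$$
\bigl|\{x\in\Omega\setminus B_{s(n)}:\ |P(x)|\le r^{4u}\}\bigr|\le8d\,2^d\,e^{-3n}.
$$
\end{lemma}

\begin{proof}
Let $J$ be a good cube with centre $a$, and let $J^*$ be the concentric closed cube of side $2r$.
Since $\delta_s=r^2$, we have $\alpha(y)\in J^*$ for all $y\in J\setminus E_s$.

We first show that $P$ does not vanish at all these points. Suppose that it does. Markov's
inequality gives $|\partial_iP|\le(n^2/r)\sup_{J^*}|P|$ on $J^*$, so
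$$
|P(y)|\le d\,n^2r\,\sup\nolimits_{J^*}|P|\qquad\text{for all }y\in J\setminus E_s .
$$
The set $J\setminus E_s$ has measure at least $2^{-d-1}|J^*|$. Lemma~\ref{lem:remez} then gives
$$
2^{-d-1}\le4d\,(dn^2r)^{1/n}\le4d\cdot3d\,e^{-\kappa},
$$
contrary to the choice of $\kappa$. By Theorem~\ref{thm:points}, there is therefore a point
$\alpha\in J^*$ with
\begin{equation}\label{lower}
|P(\alpha)|\ge r^{2cn/s}\ge r^u .
\end{equation}

We now lower the degree. The complex polydisc of radius $\frac12$ about $a$ lies in the unit
polydisc, so $|P|\le e^n$ on it. By Cauchy's inequality, the homogeneous part of degree $j$ in the
expansion of $P$ at $a$ is bounded by $e^n(2r)^j$ on $J^*$. Let $T$ be the Taylor polynomial of $P$
at $a$ of order $8u$. Both $e^n$ and $2$ are at most $r^{-1/8}$, so
\begin{equation}\label{taylor}
\sup\nolimits_{J^*}|P-T|\le e^n(2r)^{8u}\le r^{4u}.
\end{equation}

By \eqref{lower} and \eqref{taylor}, $\sup_{J^*}|T|\ge\frac12r^u$. If $x\in J$ and
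$|P(x)|\le r^{4u}$, then
$$
|T(x)|\le2r^{4u}\le4r^{3u}\sup\nolimits_{J^*}|T| .
$$
By Lemma~\ref{lem:remez} applied to $T$, the set of such $x$ has measure at most
$$
4d\,(4r^{3u})^{1/(8u)}\,|J^*|\le8d\,2^d\,r^{3/8}\,|J|\le8d\,2^d\,e^{-3n}|J| .
$$
Summing over the good cubes proves the lemma.
\end{proof}

\subsection{Proof of the inequality in Theorem~\ref{thm:main}(c)}

Replacing every $P(x)$ by $P(Mx)$, for a fixed positive integer $M$, preserves admissibility. So it
is enough to consider $x\in\Omega$. After multiplying the index $n$ by a fixed integer, and leaving
the other sets empty, we may also assume $A=1$.

Since $\sum_s|B_s|<\infty$ and $s(n)\to\infty$, almost every $x$ lies outside $B_{s(n)}$ for all
large $n$. By Lemma~\ref{lem:sublevel}, the set of $x\in\Omega\setminus B_{s(n)}$ at which some
$P\in\mathcal P_n$ has $|P(x)|\le r^{4u}$ has measure $O(e^{-2n})$. This is summable in $n$.

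The Borel--Cantelli lemma and \eqref{scales} now show that, for almost every $x$ and all large $n$,
$$
|P(x)|\ge e^{-O(\varpi_d(n))}\qquad\text{for all }P\in\mathcal P_n .
$$
For almost every $x$ no nonzero integer polynomial vanishes at $x$. So the finitely many remaining
polynomials are absorbed by enlarging $C$. \qed

\section{Examples}\label{s:ex}

\subsection{Twist lines}

The exponent depends on the dimension of the family, not on the topology of the surface. In
particular, Theorem~\ref{thm:main}(b) also gives information on null subsets of Teichm\"uller space.

\begin{lemma}
Let $X_0$ be a closed hyperbolic surface whose holonomy has algebraic entries. Let $X_t$ be obtained
from it by a twist of length $t$ along a simple closed geodesic. Then for almost every $t$ there is
$C$ such that
$$
\mathrm{gap}_{X_t}(L)\ge\exp\bigl(-CL^{3/2}(\log L)^{1/2}\bigr)\qquad\text{for all }L\ge2 .
$$
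\end{lemma}

\begin{proof}
Conjugating by a real matrix with algebraic entries, we make the holonomy of the twisting curve
diagonal. For a suitable generating set, the twist then multiplies or conjugates some of the
generators by $\mathrm{diag}(x,x^{-1})$, where $x=e^{t/2}$. All entries are Laurent polynomials in
$x$ with algebraic coefficients, so this is an algebraic family of dimension $1$. Apply
Theorem~\ref{thm:main}(b) and the argument of Section~\ref{ss:lengths}.
\end{proof}

\subsection{Hitchin components}

Let $\Sigma$ be a closed surface of genus $g\ge2$. For a Hitchin representation
$\rho:\pi_1(\Sigma)\to PSL_k(\R)$, let $\ell_\rho(\gamma)$ be the logarithm of the spectral radius
of $\rho(\gamma)$. Define $\mathrm{gap}_\rho$ by \eqref{gap}.

\begin{lemma}
Let $d=(2g-2)(k^2-1)$. For almost every point $\rho$ of the Hitchin component there is $C$ such that
$\mathrm{gap}_\rho(L)\ge e^{-C\varpi_d(L)}$ for all $L\ge2$.
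\end{lemma}

\begin{proof}
Hitchin representations lift to $SL_k(\R)$. The lifts form a smooth open subset of the
representation space, which submerses onto the Hitchin component, a manifold of dimension $d$
\cite{Gold,Hit}. So Lemma~\ref{lem:coord} applies.

By Labourie's theorems, each $\rho(\gamma)$ has real eigenvalues \cite{Lab1}, and
$\ell_\rho(\gamma)$ is bounded below by an increasing affine function of the shortest word length in
the conjugacy class of $\gamma$ \cite{Lab2}. Thus $e^{2\ell_\rho(\gamma)}$ is an eigenvalue of the
lift of $\rho(\gamma^2)$, and the argument of Section~\ref{ss:lengths} applies.
\end{proof}

\subsection{Powers of polynomials}

The last example completes the proof of Theorem~\ref{thm:main}(c).

\begin{lemma}\label{lem:sharp}
There are an admissible sequence $(\mathcal P_n)$ and $c'>0$ such that, for all large $n$ and every
$x\in\Omega$, some $P\in\mathcal P_n$ satisfies
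$$
|P(x)|\le\exp\bigl(-c'n^{2-\frac1{d+1}}\bigr).
$$
\end{lemma}

\begin{proof}
Put $s=\lfloor n^{1/(d+1)}\rfloor$, $N=\binom{s+d}d$ and $k=\lfloor n/s\rfloor$. Let $\mathcal P_n$
consist of the powers $Q^k$, where $Q\ne0$ is an integer polynomial of degree at most $s$ whose
coefficients have absolute value at most $e^s$. There are at most $(2e^s+1)^N=e^{O(n)}$ of them.
They have degree at most $n$ and norm at most $(Ne^s)^k=e^{O(n)}$. So the sequence is admissible.

There are at least $e^{sN}$ integer polynomials of degree at most $s$ with coefficients in
$[0,e^s]$. Their values at $x\in\Omega$ lie in an interval of length $2Ne^s$. By the pigeonhole
principle, two of them have a difference $Q$ with
$$
|Q(x)|\le\frac{2Ne^s}{e^{sN}-1}.
$$
Since $sN\asymp n$, this is at most $e^{-c''n}$ for some $c''>0$ and all large $n$. Hence
$|Q(x)^k|\le e^{-c''nk}$, and $k\asymp n^{1-1/(d+1)}$.
\end{proof}

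\section{The exponential separation problem}\label{s:conj}

Theorem~\ref{thm:main}(a) shows that, for almost every hyperbolic surface,
$$
\limsup_{L\to\infty}\frac{\log\log\bigl(1/\mathrm{gap}_X(L)\bigr)}{\log L}\le2-\frac1{d+1}<2 .
$$
The statement suggested by \cite{DJ}, and by the analogous conjecture of \cite{GJS} for rotations,
is stronger. We have not proved it.

\medskip
\noindent{\bf Conjecture.} {\it The length spectrum of almost every $X\in\mathcal T_{g,b}$ is
exponentially separated.}
\medskip

\begin{remark}
Lemma~\ref{lem:sharp} does not contradict the conjecture, because its polynomials are not claimed to
come from differences of traces. It shows that a proof of the conjecture, or of any exponent below
$2-\frac1{d+1}$, must use some property of trace functions beyond admissibility.
\end{remark}

\end{document}
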